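\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}

\newcommand{\Case}[1]{\medskip\noindent\emph{Case #1:}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\tX}{\mathtt{X}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\Tw}{\mathsf{T}_w}
\newcommand{\Cw}{\mathsf{C}_w}
\newcommand{\tri}[3]{#1\to #2\to #3\to \Sigma #1}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
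\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\add}{\mathsf{add}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[Torsion pairs and spherical objects]{A short proof of the classification of torsion pairs in the category generated by a spherical object}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coelho Sim\~oes and Pauksztello classified the torsion pairs in the triangulated category $\Tw$ generated by a $w$-spherical object, and in the negative Calabi--Yau orbit categories of Dynkin type $A$. We give short proofs of both classifications. The main step is a general one: in a Hom-finite Krull--Schmidt triangulated category, closure under extensions can be tested on extensions between indecomposable objects.
\end{abstract}

\maketitle

{\small
\setcounter{tocdepth}{1}
\tableofcontents
}

\section*{Introduction}

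A torsion pair cuts each object of a triangulated category into two orthogonal pieces. The notion, due to Iyama and Yoshino \cite{IY}, covers t-structures, co-t-structures and cluster-tilting subcategories. In several Calabi--Yau categories the indecomposable objects can be drawn as arcs, and one can hope to recognise torsion pairs from the picture.

Fix an algebraically closed field $\kk$ and an integer $w$. Let $\Tw$ be the idempotent complete algebraic $\kk$-linear triangulated category generated by a $w$-spherical object \cite{KYZ,HJY}. It is $w$-Calabi--Yau. For $w\neq 1$ its indecomposable objects correspond to the `admissible' arcs between integers.

Ng \cite{Ng} described the torsion pairs in $\sT_2$, using the arc model of Holm and J\o rgensen \cite{HJ1}. Her description has been generalised to other $2$-Calabi--Yau categories of infinite type $A$ in \cite{CZZ,GHJ}. For the whole family $\Tw$, the answer is the following theorem of Coelho Sim\~oes and Pauksztello. Subcategories are always full and closed under isomorphisms, finite direct sums and direct summands. Fountains and Ptolemy arcs are defined in Sections~\ref{sec:fountains} and~\ref{sec:Ptolemy}.

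\begin{introtheorem}[{\cite[Theorem A]{CSP}}]\label{thm:A}
Suppose $w\neq 1$, and let $\sX\subseteq\Tw$ be a subcategory with set of arcs $\tX$. The pair $(\sX,\sX^\perp)$ is a torsion pair precisely when the relevant condition below holds.
\begin{enumerate}
\item For $w\geq 2$: each right fountain of $\tX$ is a left fountain, and $\tX$ is closed under admissible Ptolemy arcs of class~I.
\item For $w\leq 0$: each left fountain of $\tX$ is a right fountain, and $\tX$ is closed under admissible Ptolemy arcs of classes I and II and, if $w=0$, of class~III.
\end{enumerate}
\end{introtheorem}

The same authors treated the orbit category $\Cw(A_n)=\sD^b(\kk A_n)/\Sigma^{1-w}\tau$ for $w\leq -1$, whose indecomposable objects are the $(1-w)$-diagonals of a polygon.

\begin{introtheorem}[{\cite[Theorem B]{CSP}}]\label{thm:B}
Suppose $w\leq -1$, and let $\sX\subseteq \Cw(A_n)$ be a subcategory with set of diagonals $\tX$. The pair $(\sX,\sX^\perp)$ is a torsion pair precisely when $\tX$ is closed under Ptolemy $(1-w)$-diagonals of classes I and~II.
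\end{introtheorem}

Our purpose is to simplify the proofs. As in \cite{CSP}, we decide separately when $\sX$ is extension-closed and when it is contravariantly finite. The first question is the harder one, because the Ptolemy condition involves only two arcs at a time, whereas the outer terms of an extension may have many summands. In \cite[Section 4]{CSP} such extensions are computed by ordering the summands in the Auslander--Reiten quiver. Ng instead analyses the arcs of the double perpendicular category of $\sX$. We show in Proposition~\ref{prop:reduction} that neither analysis is needed: a short induction reduces to indecomposable outer terms in any Hom-finite Krull--Schmidt triangulated category.

For the rest of Theorem~\ref{thm:A}, we read the arc $(t,u)$ as a differential graded module over $\kk[T]$ with one generator in degree $t$ and one in degree $u$. Middle terms are then found by a change of basis, and approximations can be written down on generators. These calculations cover all $w\neq 1$ at once. They replace the Hom-hammocks, factorisation results and cohomology computations of \cite{CSP}, together with their separate versions for $w=0$.

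No result of \cite{CSP} is used. For Theorem~\ref{thm:A} we quote only the criterion of Iyama and Yoshino and the list of indecomposable objects of $\Tw$. For Theorem~\ref{thm:B} we also quote the basic structure of $\sD^b(\kk A_n)$ and its orbit categories. The degenerate case $w=1$ is included in Section~\ref{sec:T1} for completeness.

\section{Torsion pairs and extension closure}\label{sec:torsion}

In this section $\sT$ is a $\kk$-linear, Hom-finite, Krull--Schmidt triangulated category. We write $\hom(a,b)=\dim_\kk\Hom(a,b)$ and $\Ext^1(b,a)=\Hom(b,\Sigma a)$. An \emph{extension of $b$ by $a$} is a triangle $\tri{a}{e}{b}$; it is \emph{non-split} if its last map is nonzero.

Subcategories $\sX$ and $\sY$ form a \emph{torsion pair} if $\Hom(\sX,\sY)=0$ and every object is the middle term of an extension of an object of $\sY$ by an object of $\sX$. In that case $\sY$ equals $\sX^\perp=\{c\mid \Hom(\sX,c)=0\}$. We call $\sX$ \emph{extension-closed} if it contains the middle term of each extension between two of its objects. A \emph{right $\sX$-approximation} of $c$ is a morphism $z\to c$, with $z\in\sX$, through which all morphisms from objects of $\sX$ to $c$ factor. If each object has one, $\sX$ is \emph{contravariantly finite}.

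\begin{proposition}[{\cite[Proposition 2.3]{IY}}]\label{prop:IY}
The pair $(\sX,\sX^\perp)$ is a torsion pair if and only if $\sX$ is extension-closed and contravariantly finite.
\end{proposition}

Here is the reduction on which both theorems rest.

\begin{proposition}\label{prop:reduction}
Suppose a subcategory $\sX\subseteq\sT$ contains the middle term of every extension between two of its indecomposable objects. Then $\sX$ is extension-closed.
\end{proposition}

We shall use induction on the quantity $\mu(c)=\hom(c,c)$. This device comes from Hall algebras, where the exact category version of the next lemma serves to show that the indecomposable objects generate \cite{GP,BG}. A related inequality for triangles appears in \cite{RZ}. Splitting off summands with the octahedral axiom is also familiar from \cite[Section 4]{CSP} and \cite[Section 3]{GZ}, where the induction depends on the positions of the summands.

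\begin{lemma}\label{lem:drop}
If $\tri{a}{f}{b}$ is non-split, then $\mu(f\oplus c)<\mu(a\oplus b\oplus c)$ for every $c\in\sT$.
\end{lemma}

\begin{proof}
Put $p=f\oplus c$ and $q=a\oplus b\oplus c$. Applying $\Hom(-,p)$ and $\Hom(q,-)$ to the triangle gives
\[
\hom(p,p)\leq\hom(q,p)\leq\hom(q,q).
\]
The projection $q\to b$ has nonzero composite with $b\to\Sigma a$. Hence $\Hom(q,f)\to\Hom(q,b)$ is not surjective, and the second inequality is strict.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
Let $a\to e\to b\xrightarrow{h}\Sigma a$ be a triangle with $a,b\in\sX$. We prove that $e\in\sX$ by induction on $\mu(a\oplus b)$. This is clear if $h=0$, and it is the hypothesis if $a$ and $b$ are indecomposable. So let $h\neq0$, and let one of $a$, $b$ be decomposable.

Suppose $b=b_1\oplus b_2$ with both summands nonzero, numbered so that $h$ is nonzero on $b_1$. The octahedral axiom gives triangles
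\[
a\to f\to b_1\xrightarrow{h|_{b_1}}\Sigma a\qquad\text{and}\qquad \tri{f}{e}{b_2}.
\]
Since $b_2\neq 0$, we have $\mu(a\oplus b_1)<\mu(a\oplus b)$, so $f\in\sX$ by induction. By Lemma~\ref{lem:drop}, $\mu(f\oplus b_2)<\mu(a\oplus b)$, so $e\in\sX$, again by induction.

If $a=a_1\oplus a_2$ with both summands nonzero, number them so that the component $b\to\Sigma a_2$ of $h$ is nonzero. The same argument applies to the resulting triangles $\tri{a_2}{f}{b}$ and $\tri{a_1}{e}{f}$.
\end{proof}

\section{The category $\Tw$ and its combinatorial model}\label{sec:model}

Put $d=w-1$. Let $A=\kk[T]$ be the differential graded (DG) algebra with zero differential and with $T$ in cohomological degree $-d$. It is isomorphic to its opposite, and we use right modules to avoid signs. Set $X_r=A/(T^{r+1})$.

\begin{proposition}[{\cite[Remark 1.1, Lemma 1.3, Proposition 1.7]{HJY}}]\label{prop:objects}
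The category $\Tw$ is the thick subcategory of the derived category of $A$ generated by $X_0$. It is Hom-finite and Krull--Schmidt, with indecomposable objects $\Sigma^iX_r$ for $i\in\bZ$ and $r\geq0$.
\end{proposition}

From here until the end of Section~\ref{sec:Ptolemy} we assume $w\neq1$, and congruences are modulo $d$.

\subsection{Arcs as DG modules}
Given integers $t,u$ with $u-t=rd+1$ for an integer $r\geq0$, define a DG module, free as a graded module, by
\[
[t,u]=xA\oplus yA,\qquad |x|=t,\quad |y|=u,\qquad \partial x=yT^r,\quad \partial y=0.
\]
The projection onto its cohomology $yA/yT^rA$ is a quasi-isomorphism. Thus $[t,t+1]\simeq0$, while $[t,u]\simeq\Sigma^{-u}X_{r-1}$ for $r\geq1$.

If $r\geq 1$, we call $(t,u)$ an \emph{admissible arc} of \emph{height} $r$. The admissible arcs are in bijection with the indecomposable objects of $\Tw$, and we identify the two. This is the model of \cite{HJ2} and \cite[Section 5]{CSP}. An admissible arc has $t<u$ if $w\geq2$ and $t\geq u$ if $w\leq0$, so it is determined by its unordered endpoints. \emph{Loops} $(t,t)$ are admissible only for $w=0$. The set of arcs belonging to a subcategory $\sX$ is denoted by $\tX$.

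\begin{notation}
The basis and height of $[t,u]$ are written $x,y,r$, and those of $[t',u']$ are written $x',y',r'$.
\end{notation}

\subsection{Morphisms}
The module $b=[t',u']$ is semi-free. Therefore $\Hom(b,\Sigma^jc)$ is the $j$th cohomology of the complex of graded $A$-linear maps $b\to c$, for any DG module $c$. The following calculation is the one behind \cite[Section 2]{HJY}.

\begin{lemma}\label{lem:hom}
If $c$ has zero differential, then $f\mapsto(f(x'),f(y'))$ induces an isomorphism
\[
\Hom(b,\Sigma^jc)\simeq (c/cT^{r'})^{t'+j}\oplus\{\gamma\in c^{u'+j}\mid \gamma T^{r'}=0\}.
\]
\end{lemma}

\begin{proof}
The differential of $f$ is $\pm f\partial$, which sends $x'$ to $\pm f(y')T^{r'}$ and $y'$ to $0$. So $f$ is a cocycle exactly when $f(y')T^{r'}=0$, and a coboundary exactly when $f(y')=0$ and $f(x')\in cT^{r'}$.
\end{proof}

\section{Extensions between indecomposable objects of $\Tw$ for $w\neq1$}\label{sec:extensions}

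This section lists the extensions which Proposition~\ref{prop:reduction} requires us to check. Write $p\preceq q$ if $q-p\in\{0,d,2d,\ldots\}$, and $p\prec q$ if in addition $p\neq q$.

\begin{proposition}\label{prop:extensions}
Let $a=[t,u]$ and $b=[t',u']$ be indecomposable. The middle terms of the non-split extensions of $b$ by $a$ are exactly the following:
\begin{align*}
&[t,u']\oplus[t',u], &&\text{if }\ t\prec t'\ \text{ and }\ t'+1\preceq u\prec u'; \tag{E1}\\
&[t',t]\oplus[u',u], &&\text{if }\ t'+1\preceq t\prec u'\ \text{ and }\ u'+1\preceq u. \tag{E2}
\end{align*}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:hom} with $j=1$ and $c=yA/yT^rA\simeq a$. As $d\neq0$, this expresses $\Ext^1(b,a)$ as a sum of two spaces, each of dimension at most one. If a class is represented by a map $h\colon b\to a$ of degree one with $\partial h+h\partial=0$, then its middle term is the graded module $a\oplus b$ with differential $\delta=\partial+h$. Multiplying the class by a nonzero scalar does not change the isomorphism type of the middle term.

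\Case{1} \emph{The class lies in the first summand.}
This summand is nonzero exactly when $t'+1=u-id$ with $0\leq i<\min\{r,r'\}$. The equation gives $t'-t=(r-i)d$ and $u'-u=(r'-i)d$, so this is condition (E1). Take $h(x')=yT^i$ and $h(y')=0$, and replace the basis elements $x,y$ by
\[
\tilde x=x'T^{r-i}-x,\qquad \tilde y=y+y'T^{r'-i}.
\]
Then $\delta\tilde x=y'T^{r+r'-i}$, $\delta x'=\tilde yT^i$ and $\delta y'=\delta\tilde y=0$. The middle term is $[t,u']\oplus[t',u]$.

\Case{2} \emph{The class lies in the second summand.}
This summand is nonzero exactly when $u'+1=u-id$ with $0\leq i<r$ and $l:=r'+i-r\geq0$. The equation gives $u'-t=(r-i)d$ and $t-t'-1=ld$, so this is condition (E2). Take $h(y')=yT^i$ and $h(x')=-xT^l$, and replace the basis element $x$ by
\[
\tilde x=y'T^{r-i}-x.
\]
Then $\delta x'=\tilde xT^l$, $\delta y'=yT^i$ and $\delta\tilde x=\delta y=0$. The middle term is $[t',t]\oplus[u',u]$.

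\Case{3} \emph{Both components of the class are nonzero.}
Then (E1) and (E2) both hold. From $u\prec u'$ and $u'+1\preceq u$ we get $d=-1$ and $u'=u-1$. Likewise $t'=t-1$, so $r'=r$. The map $b\to\Sigma a$ sends the generator of the cohomology of $b$ to a generator of that of $\Sigma a$, so it is an isomorphism. The middle term is zero, and so is the object $[t-1,t]\oplus[u-1,u]$ listed in (E2).
\end{proof}

\section{Contravariant finiteness and fountains}\label{sec:fountains}

An integer $v$ is a \emph{left fountain} of $\tX$ if infinitely many arcs of $\tX$ join $v$ to a smaller integer. It is a \emph{right fountain} if infinitely many join it to a larger integer. Given the order of the endpoints of an admissible arc, both fountain conditions in Theorem~\ref{thm:A} say the following.
\begin{itemize}
\item[(F)] For each $v\in\bZ$, if $\tX$ contains infinitely many arcs $(v,u)$, then it contains infinitely many arcs $(t,v)$.
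\end{itemize}

\begin{proposition}\label{prop:fountains}
A subcategory $\sX\subseteq\Tw$ is contravariantly finite if and only if $\tX$ satisfies \textup{(F)}.
\end{proposition}

This is due to Ng \cite[Theorem 2.2]{Ng} for $w=2$, to \cite{HJ2} for $w>2$ and to \cite{CSP} for $w\leq 0$. We keep the outline of Ng's argument, with explicit maps in place of regions of the Auslander--Reiten quiver.

\begin{proof}
Suppose that $\sX$ is contravariantly finite and contains infinitely many arcs $(v,u')$. Fix $s\geq1$, and let $c=\gamma A/\gamma T^sA$ with $|\gamma|=v$. Choose a right $\sX$-approximation $g\colon z\to c$. We may take $z$ to be a finite direct sum of modules $[t,u]$ from $\sX$, and $g$ to be a chain map.

The degrees occurring in $z$ lie in finitely many progressions $p,p-d,p-2d,\ldots$. So we can choose $b=[v,u']\in\sX$, with $u'=v+1+r'd$, of such large height that $z^{u'}=0$. The map $b\to c$ given by $x'\mapsto\gamma$, $y'\mapsto0$ is homotopic to $g\varphi$ for some chain map $\varphi\colon b\to z$. Now $\varphi(y')=0$, so $\varphi(x')$ is a cocycle, and $g\varphi(x')=\gamma$ by Lemma~\ref{lem:hom}. Hence $H^v(g)$ is nonzero on some summand $[t,u]$ of $z$. The cohomology $yA/yT^rA$ of that summand then surjects onto $c$, which forces $u=v$ and $r\geq s$. Since $s$ was arbitrary, (F) holds.

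Conversely, assume (F) and let $c\in\Tw$. By Proposition~\ref{prop:objects} we may take $c$ to be finite-dimensional with zero differential. Choose $s$ with $cT^s=0$. Say that a chain map $f\colon[t',u']\to c$ is \emph{based at $v$} if it kills one of $x',y'$ and the other has degree $v$. By Lemma~\ref{lem:hom}, every morphism from an arc to $c$ is a sum of maps based at the finitely many $v$ with $c^v\neq0$. It therefore suffices to find, for each $v$, a finite set $S_v\subseteq\tX$ such that every map based at $v$ with source in $\tX$ factors through a member of $S_v$. Indeed, the sum of the evaluation maps $\Hom(z,c)\otimes_\kk z\to c$, over all $z\in S_v$ with $c^v\neq0$, is then a right $\sX$-approximation.

If only finitely many arcs of $\tX$ have endpoint $v$, let $S_v$ consist of these. Otherwise (F) provides $z=[t,v]\in\sX$ of height $r\geq s$, and we let $S_v$ consist of the arcs $(t',v)\in\tX$ of height at most $r$. Let $f\colon[t',u']\to c$ be based at $v$, with source in $\tX\setminus S_v$. Define a chain map $\varphi\colon[t',u']\to z$ and an element $\gamma\in c^v$ by
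\[
\begin{array}{llll}
\varphi(x')=y, & \varphi(y')=0, & \gamma=f(x'), & \text{if } t'=v \text{ and } f(y')=0;\\[2pt]
\varphi(x')=xT^{r'-r}, & \varphi(y')=y, & \gamma=f(y'), & \text{if } u'=v \text{ and } f(x')=0.
\end{array}
\]
In the second line $r'>r$, because the source is not in $S_v$. As $\gamma T^r=0$, there is a chain map $g\colon z\to c$ with $g(x)=0$ and $g(y)=\gamma$, and $f=g\varphi$.
\end{proof}

\section{The Ptolemy condition and torsion pairs in $\Tw$ for $w\neq1$}\label{sec:Ptolemy}

It remains to translate (E1) and (E2) into the language of \cite[Sections 7 and 8]{CSP}. The endpoint of a loop is counted twice.

\begin{definition}\label{def:Ptolemy}
Two admissible arcs, possibly equal, have the following \emph{Ptolemy arcs}.
\begin{itemize}
\item[(I)] The arcs \emph{cross} if their four endpoints are distinct and alternate between the two arcs. The four arcs joining an endpoint of one to an endpoint of the other are then of \emph{class I}.
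\item[(II)] Let $w\leq0$. The arcs are \emph{neighbouring} if they neither cross nor share an endpoint, and one has an endpoint $v$ while the other has endpoint $v-1$. For each such $v$, the arc joining the two remaining endpoints is of \emph{class II}.
\item[(III)] Let $w=0$. The arcs are \emph{adjacent} if neither is a loop and they share an endpoint $v$. For each such $v$, the loop at $v$ and the arc joining the two remaining endpoints are of \emph{class III}.
\end{itemize}
\end{definition}

Classes II and III are the `modified' Ptolemy arcs in the introduction of \cite{CSP}.

\begin{theorem}\label{thm:Ptolemy}
A subcategory $\sX\subseteq\Tw$ is extension-closed if and only if $\tX$ contains the admissible Ptolemy arcs of any two of its members.
\end{theorem}

\begin{proof}
Fix two admissible arcs. Let $E$ be the set of indecomposable summands of the middle terms of non-split extensions between them, in either order. By Proposition~\ref{prop:reduction}, it suffices to prove two things: each member of $E$ is a Ptolemy arc or one of the two given arcs, and each admissible Ptolemy arc lies in $E$.

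Call the arcs $a=(t,u)$ and $b=(t',u')$, in either order. Since $u\equiv t+1$ and $u'\equiv t'+1$, each condition of Proposition~\ref{prop:extensions} amounts to one congruence and a chain of inequalities:
\[
\begin{array}{c|c|c|c}
 & \text{congruence} & \text{for } w\geq2 & \text{for } w\leq0\\ \hline
\text{(E1)} & t'\equiv t & t<t'<u<u' & t>t'\geq u-1\geq u'\\
\text{(E2)} & t'\equiv t-1 & t'<t<u'<u & t'\geq t-1\geq u'\geq u-1
\end{array}
\]

\Case{1} \emph{The arcs cross.}
Each member of $E$ joins an endpoint of $a$ to one of $b$, so it is of class I. Conversely, write the two arcs as $(p_1,p_3)$ and $(p_2,p_4)$, with $p_1,p_2,p_3,p_4$ strictly monotone. If $(p_1,p_4)$ or $(p_2,p_3)$ is admissible, then $p_2\equiv p_1$. So (E1) holds for $a=(p_1,p_3)$ and $b=(p_2,p_4)$, with middle term $[p_1,p_4]\oplus[p_2,p_3]$. If $(p_1,p_2)$ or $(p_3,p_4)$ is admissible, then $p_2\equiv p_1+1$. So (E2) holds for $a=(p_2,p_4)$ and $b=(p_1,p_3)$, with middle term $[p_1,p_2]\oplus[p_3,p_4]$.

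\Case{2} \emph{The arcs do not cross.}
For $w\geq2$, the set $E$ is empty and there are no Ptolemy arcs. Let $w\leq0$. Without a crossing, the inequalities of (E1) force $t'\in\{u-1,u\}$, and those of (E2) force $t'\in\{t-1,t\}$ or $u'\in\{u-1,u\}$. Their non-crossing solutions are therefore as follows.
\[
\begin{array}{cc|l|l}
 & & \text{position} & \text{middle term}\\ \hline
\text{(i)}   & \text{(E1)} & t'=u-1 & [t,u']\\
\text{(ii)}  & \text{(E2)} & t'=t-1,\quad u'>u & [u',u]\\
\text{(iii)} & \text{(E2)} & t'>t,\quad u'=u-1 & [t',t]\\
\text{(iv)}  & \text{(E2)} & t'=t-1,\quad u'=u-1 & 0\\ \hline
\text{(v)}   & \text{(E1)} & t>u=t'>u' & [u,u]\oplus[t,u']\\
\text{(vi)}  & \text{(E2)} & t=t'>u'\geq u-1 & [t,t]\oplus[u',u]\\
\text{(vii)} & \text{(E2)} & t'+1\geq t>u=u' & [u,u]\oplus[t',t]
\end{array}
\]
The required congruence is automatic in (i)--(iv). In (v)--(vii) it reads $1\equiv0$, so it holds exactly when $w=0$. Row (iv) contributes nothing to $E$.

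Rows (i)--(iii) are exactly the positions of neighbouring arcs in which $a$ has an endpoint $v$ and $b$ has endpoint $v-1$: the arcs lie side by side, or $b$ lies inside $a$, or $a$ lies inside $b$. In each row the middle term is the corresponding arc of class II. So these rows produce all the arcs of class II and nothing else.

Now let $w=0$. In (v)--(vii) the nonzero summands are of class III, unless $a$ or $b$ is a loop. A loop occurs only in (vi) with $t=u=u'+1$, where the middle term is $a$, and in (vii) with $t'=u'=t-1$, where it is $b$. Conversely, take two arcs adjacent at $v$. If $v$ is the larger endpoint of just one of them, they can be named as in (v). If it is the larger endpoint of both, name them so that $u'\geq u$, giving (vi). If it is the smaller endpoint of both, name them so that $t'\geq t$, giving (vii). Each time, the two summands are the two arcs of class III at $v$.
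\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Combine Propositions~\ref{prop:IY} and~\ref{prop:fountains} with Theorem~\ref{thm:Ptolemy}.
\end{proof}

\section{Torsion pairs in $\sT_1$}\label{sec:T1}

For $w=1$ the algebra $A$ is concentrated in degree zero. Put $\cT_i=\add\{\Sigma^iX_r\mid r\geq0\}$.

\begin{theorem}[{\cite[Section 9]{CSP}}]
The torsion pairs in $\sT_1$ are the pairs
\[
\Bigl(\add\bigcup_{i\geq n}\cT_i,\ \add\bigcup_{i<n}\cT_i\Bigr),\qquad n\in\bZ\cup\{\pm\infty\}.
\]
\end{theorem}

\begin{proof}
These are torsion pairs, because each indecomposable object lies in one half and modules have no negative extensions. Conversely, let $(\sX,\sY)$ be a torsion pair. As observed in \cite{HJY}, the exact sequences $0\to X_r\to X_{r-1}\oplus X_{r+1}\to X_r\to0$, where $X_{-1}=0$, show that an extension-closed subcategory containing a nonzero object of $\cT_i$ contains all of $\cT_i$. Take a triangle $\tri{a}{\Sigma^iX_0}{b}$ with $a\in\sX$ and $b\in\sY$. One of $a,b$ has nonzero cohomology in degree $-i$, and thus a nonzero summand in $\cT_i$. So each $\cT_i$ lies in $\sX$ or in $\sY$. Since $\Ext^1(X_0,X_0)\neq0$, the inclusion $\cT_i\subseteq\sX$ implies $\cT_{i+1}\subseteq\sX$.
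\end{proof}

\section{Torsion pairs in $\Cw(A_n)$}\label{sec:orbit}

Let $w\leq-1$, $m=1-w\geq2$ and $N=m(n+1)-2$. Congruences are now modulo $m$. Write $\sD=\sD^b(\kk A_n)$ and $\sC=\Cw(A_n)=\sD/F$, where $F=\Sigma^m\tau$ and $\tau$ is the Auslander--Reiten translate. By definition,
\begin{equation}\label{eq:orbit}
\Hom_\sC(b,a)=\bigoplus_{k\in\bZ}\Hom_\sD(F^kb,a).
\end{equation}
The category $\sC$ is triangulated and the projection $\sD\to\sC$ is a triangle functor \cite{Keller}. Moreover, $\sC$ is Hom-finite and Krull--Schmidt, and its indecomposable objects are the $F$-orbits of those of $\sD$ \cite[Section 1]{BMRRT}.

\subsection{The combinatorial model}
Orient $A_n$ linearly, so that the indecomposable projective modules form a chain $P_1\subset\cdots\subset P_n$, and put $P_0=0$. By Happel's description \cite[Chapter I]{Happel}, the indecomposable objects of $\sD$ are the $U_{i,j}=\tau^{-i}P_{j-i}$ with $0<j-i<n+1$, and
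\[
U_{i,j}=P_j/P_i\quad\text{for }0\leq i<j\leq n,\qquad \Sigma U_{i,j}=U_{j,i+n+1}.
\]
We set $U_{i,i}=U_{i,i+n+1}=0$.

Label the vertices of an $N$-gon clockwise by $\bZ/N$. Let $L$ be the set of pairs of integers $(t,u)$ with $t<u<t+N$ and $u\equiv t-1$. An \emph{$m$-diagonal} is a chord $\{t,u\}$ with $(t,u)\in L$. Equivalently, it cuts the polygon into two pieces whose numbers of vertices are multiples of $m$; for $m=2$ this includes the edges. The pairs representing a given $m$-diagonal form one orbit of the map $\rho(t,u)=(u,t+N)$.

Assign to $U_{i,j}$ the pair $(mi+1,mj)$. This identifies the indecomposable objects of $\sD$ with $L_1=\{(t,u)\in L\mid t\equiv1\}$. Here $\tau$ subtracts $m$ from both entries, and $\Sigma$ applies $\rho$ and adds $1$ to both entries. Hence $F$ acts as $\rho^m$. Since $\rho$ lowers the residue of the first entry by one, each $\rho$-orbit meets $L_1$ in exactly one $\rho^m$-orbit. Thus the indecomposable objects of $\sC$ correspond bijectively to the $m$-diagonals. This is the model of \cite{CS} and \cite[Section 10]{CSP}. Ptolemy diagonals of classes I and II are given by Definition~\ref{def:Ptolemy}, read in the cyclic order.

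\subsection{Extensions}

\begin{proposition}\label{prop:orbit}
Let $a,b\in\sC$ be indecomposable, and let $(t,u)\in L$ represent $a$. A non-split extension of $b$ by $a$ exists if and only if $b$ is represented by a pair $(t',u')\in L$ with
\begin{equation}\label{eq:polygon}
t'\equiv t,\qquad t<t'\leq u+1,\qquad u<u'\leq t+N+1.
\end{equation}
Its middle term is then $\{t',u\}\oplus\{t,u'\}$, where the first summand is omitted if $t'=u+1$ and the second is omitted if $u'=t+N+1$.
\end{proposition}

\begin{proof}
We first recall the answer in $\sD$. The space $\Ext^1_\sD(U_{k,l},U_{i,j})$ is nonzero exactly when
\begin{equation}\label{eq:derived}
i<k\leq j<l\leq i+n+1,
\end{equation}
and it is then one-dimensional, with middle term $U_{k,j}\oplus U_{i,l}$. To see this, apply a power of $\tau$ to make $i=0$, so that $U_{i,j}=P_j$. As $\kk A_n$ is hereditary, the only indecomposable objects with a nonzero map to $\Sigma P_j$ are the $P_l/P_k$ with $0<k\leq j<l\leq n$ and the $\Sigma P_k=U_{k,n+1}$ with $0<k\leq j$. The map is unique up to a scalar, and the triangles are
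\[
\tri{P_j}{(P_j/P_k)\oplus P_l}{P_l/P_k}\qquad\text{and}\qquad\tri{P_j}{P_j/P_k}{\Sigma P_k}.
\]

The statement of the proposition is unchanged when $\rho$ is applied to both pairs, so we may assume $(t,u)\in L_1$. Then \eqref{eq:polygon} is \eqref{eq:derived} in the new coordinates. Since $m\geq2$, it places $t'<u'$ among the $N$ consecutive integers $t+2,\ldots,t+N+1$, so at most one representative of $b$ satisfies it. By \eqref{eq:orbit}, each non-split extension of $b$ by $a$ is therefore the image of one of the extensions in $\sD$ just described, and each such image is non-split.
\end{proof}

\subsection{Extension closure}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
There are only finitely many $m$-diagonals, so every subcategory of $\sC$ is contravariantly finite. By Propositions~\ref{prop:IY} and~\ref{prop:reduction}, it suffices to show that the summands in Proposition~\ref{prop:orbit}, for two $m$-diagonals taken in either order, are exactly their Ptolemy $m$-diagonals.

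Assume \eqref{eq:polygon}. Since $t'\equiv u+1$, either $t'=u+1$ or $t'<u$. Since $u'\equiv t+N+1$, either $u'=t+N+1$ or $u'<t+N$. If neither equality holds, the diagonals cross and both summands are of class I. If exactly one holds, they are neighbouring and the single summand is of class II. If both hold, the middle term is zero.

Conversely, a Ptolemy diagonal of class I is a side of the quadrilateral spanned by two crossing diagonals. We can name these and choose representatives so that $t<t'<u<u'<t+N$ and the side is $\{t',u\}$. If the side is an $m$-diagonal, then $t'\equiv u+1\equiv t$. So \eqref{eq:polygon} holds and the side is a summand of the middle term. For a Ptolemy diagonal of class II, we can arrange that $t<u<t'=u+1<u'<t+N$ and that the diagonal is $\{t,u'\}$. Again \eqref{eq:polygon} holds, and $\{t,u'\}$ is the middle term.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} A.~Berenstein, J.~Greenstein, \emph{Primitively generated Hall algebras}, Pacific J. Math. \textbf{281} (2016), 287--331.

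\bibitem{BMRRT} A.~B.~Buan, B.~R.~Marsh, M.~Reineke, I.~Reiten, G.~Todorov, \emph{Tilting theory and cluster combinatorics}, Adv. Math. \textbf{204} (2006), 572--618.

\bibitem{CZZ} H.~Chang, Y.~Zhou, B.~Zhu, \emph{Cotorsion pairs in cluster categories of type $A_\infty^\infty$}, \texttt{arXiv:1704.04019}.

\bibitem{CS} R.~Coelho Sim\~oes, \emph{Hom-configurations in triangulated categories generated by spherical objects}, \texttt{arXiv:1312.4769}.

\bibitem{CSP} R.~Coelho Sim\~oes, D.~Pauksztello, \emph{Torsion pairs in a triangulated category generated by a spherical object}, J. Algebra \textbf{448} (2016), 1--47, \texttt{arXiv:1404.4623}.

\bibitem{GHJ} S.~Gratz, T.~Holm, P.~J\o rgensen, \emph{Cluster tilting subcategories and torsion pairs in Igusa--Todorov cluster categories of Dynkin type $A_\infty$}, \texttt{arXiv:1711.07528}.

\bibitem{GZ} S.~Gratz, A.~Zvonareva, \emph{Lattices of t-structures and thick subcategories for discrete cluster categories}, \texttt{arXiv:2110.08606}.

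\bibitem{GP} J.~Y.~Guo, L.~Peng, \emph{Universal PBW-basis of Hall--Ringel algebras and Hall polynomials}, J. Algebra \textbf{198} (1997), 339--351.

\bibitem{Happel} D.~Happel, \emph{Triangulated categories in the representation theory of finite dimensional algebras}, London Math. Soc. Lecture Note Ser. 119, Cambridge University Press, 1988.

\bibitem{HJ1} T.~Holm, P.~J\o rgensen, \emph{On a cluster category of infinite Dynkin type, and the relation to triangulations of the infinity-gon}, Math. Z. \textbf{270} (2012), 277--295.

\bibitem{HJ2} T.~Holm, P.~J\o rgensen, \emph{Cluster tilting vs.\ weak cluster tilting in Dynkin type A infinity}, Forum Math. \textbf{27} (2015), 1117--1137.

\bibitem{HJY} T.~Holm, P.~J\o rgensen, D.~Yang, \emph{Sparseness of t-structures and negative Calabi--Yau dimension in triangulated categories generated by a spherical object}, Bull. Lond. Math. Soc. \textbf{45} (2013), 120--130. Numbering as in \texttt{arXiv:1108.2195}.

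\bibitem{IY} O.~Iyama, Y.~Yoshino, \emph{Mutation in triangulated categories and rigid Cohen--Macaulay modules}, Invent. Math. \textbf{172} (2008), 117--168.

\bibitem{Keller} B.~Keller, \emph{On triangulated orbit categories}, Doc. Math. \textbf{10} (2005), 551--581.

\bibitem{KYZ} B.~Keller, D.~Yang, G.~Zhou, \emph{The Hall algebra of a spherical object}, J. Lond. Math. Soc. (2) \textbf{80} (2009), 771--784.

\bibitem{Ng} P.~Ng, \emph{A characterization of torsion theories in the cluster category of Dynkin type $A_\infty$}, \texttt{arXiv:1005.4364}.

\bibitem{RZ} S.~Ruan, H.~Zhang, \emph{On derived Hall numbers for tame quivers}, \texttt{arXiv:1611.04005}.

\end{thebibliography}

\end{document}
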